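# Sampling the dimensionally regularized sum of the 1PI Feynman diagrams of an MSR field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a procedure that evaluates the $L$-loop part of a 1PI vertex function of an MSR field theory in dimensional regularization, including all subdivergences, without listing the diagrams or their time orderings. One run takes $O(L^3)$ operations. It returns a number whose mean is the sum of all the diagrams and whose modulus is at most $(C/|\epsilon|)^L$. We first rewrite the response propagator with complex Schwinger parameters and show how a diagram is drawn line by line. We then build the continuation in $\epsilon$ into each step and prove the bound. The coefficient of $\epsilon^k$ is thereby obtained with error $\delta\,(L+k)!$ in $C^L\delta^{-2}$ operations, whereas methods that list the diagrams have factorial cost. For the NSAPS three-vector model, which contains model A, the same cost suffices for the minimally subtracted renormalization group functions. We also show that their coefficients grow no faster than $C^LL!$.

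## I. Introduction

The critical behavior of a system with Langevin dynamics is usually studied by writing it as a Martin–Siggia–Rose (MSR) field theory [1] and applying the renormalization group (RG) near the upper critical dimension $d_c$ [2,3]. The main task is to expand the 1PI vertex functions in $\epsilon=d_c-d$ at each loop order $L$.

Pereira [4] showed how to automate this task, using the NSAPS three-vector model [5,6] as an example. The diagrams are generated with FeynArts, the frequencies are integrated out, and the resulting integrals are reduced to scalar ones and passed to SecDec. The highest known orders were reached in a similar way, by splitting each diagram into time orderings and partly recombining them. They are five loops for model A [7] and three loops for directed percolation [8] and the Yang–Lee edge [9]. All these methods list the diagrams, whose number grows factorially with $L$ [10].

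Several methods avoid such a list. Buividovich [11] solved the Schwinger–Dyson equations stochastically with a cutoff, and Rossi [12] summed connected lattice fermion diagrams at exponential cost. In the continuum, Salvatori [13] and Borinsky [14] introduced global samplers for static theories. Borinsky's takes polynomial time per sample, and Moult and Wang [15] have used it to reach 325 loops in three-dimensional $\phi^3$ theory.

However, these continuum samplers do not handle subdivergences, and Ref. [15] names their subtraction inside the sampler as a step still needed for renormalizable theories. Balduf and Panzer [16] renormalize the tropical approximation of the theory, and Ref. [17] samples divergent integrals one at a time. An MSR theory adds a further difficulty, since causality ties the Schwinger parameters of different lines together.

In this paper we remove both obstacles and prove a bound on the weight of every sample. To our knowledge, this is the first method that gives the $\epsilon$ expansion of an MSR theory at a provably exponential cost in $L$.

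We use several known ideas. Lines are ordered by scale as in Hepp's sectors [18], and the recursion is Polchinski's equation [19]. Drawing a diagram through its largest line follows Ref. [14]. Propagators that vanish at small momentum, and norms weighted by the size of a cluster, are familiar from rigorous RG work [20,21]. Factorial bounds for static $\phi^4$ theory go back to de Calan and Rivasseau [22]; see also Ref. [20].

Section II specifies the theories and states the result. Section III describes how the diagrams are drawn. Section IV treats the divergences, completes the proof, and applies it to the RG functions.

## II. The NSAPS three-vector model and similar theories

The action of the NSAPS three-vector model is

$$
S=\sum_{a=1}^3\int_x\Big[\tilde\phi_a\big(\partial_t-D(\nabla_\perp^2+\rho\,\partial_\parallel^2-r)\big)\phi_a+\frac{u_0}{3!}\tilde\phi_a\phi_a^3+\frac{u_1}{2}\tilde\phi_a\phi_a(\phi_{a+1}^2+\phi_{a+2}^2)+e_p\phi_{a+1}\phi_{a+2}\partial_\parallel\tilde\phi_a-T\tilde\phi_a^2\Big].\tag{1}
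$$

More generally, we consider $S=S_0+S_I$ with finitely many fields and

$$
S_0=\sum_a\int_x\tilde\phi_a\big(\partial_t-D_a\nabla_\perp^2-D_a'\nabla_\parallel^2+r_a\big)\phi_a,\qquad D_a,\,D_a',\,r_a>0.\tag{2}
$$

There are $d_\parallel$ longitudinal and $d_\perp=d-d_\parallel$ transverse directions, where $d_c>d_\parallel\ge0$ are fixed integers. The part $S_I$, which includes the noise, is a finite sum of local monomials with the following properties.

- The derivatives are spatial, and the transverse ones are contracted in pairs.
- The fields have positive dimensions with $[\phi_a]+[\tilde\phi_a]=d_c$. With $[\nabla]=1$, every monomial has dimension $B\equiv d_c+2$.
- A monomial has at least three fields or consists of two auxiliary fields.

Equation (1) has $d_c=4$, $d_\parallel=1$, $[\phi]=1$ and $[\tilde\phi]=3$. The three models of Refs. [7–9] also belong to this class.

Since the noise is a vertex, all lines are response propagators. For a time separation $\tau$, a longitudinal separation $\xi$ and a transverse momentum $k$,

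$$
G=\Theta(\tau)\,(4\pi D'\tau)^{-d_\parallel/2}\exp\Big[-\frac{\xi^2}{4D'\tau}-\tau(Dk^2+r)\Big],\qquad\Theta(0)=0,\tag{3}
$$

where the field index is suppressed.

We fix a 1PI vertex function with $N_0\ge1$ legs, or one of its derivatives, at zero external frequencies and momenta. Its $L$-loop part is denoted by $\Gamma_L(\epsilon)$. The valences $n_v$ of the vertices obey $\sum_v(n_v-2)=2L+N_0-2$, and every line ends on a vertex with $n_v\ge3$. The number of lines therefore satisfies $E\le E_{\max}\equiv3(2L+N_0-2)$.

After the Gaussian spatial integrations, a diagram takes the form

$$
\int dt\;p(t)\,\prod_e\Theta(\tau_e)\;H(\tau_1,\dots,\tau_E).\tag{4}
$$

The integral runs over all vertex times but one, and the polynomial $p$ comes from the frequency derivatives. The function $H(\alpha)$ is the product of $e^{-\sum r_e\alpha_e}$, a polynomial, and $U(D\alpha)^{-d_\perp/2-n}U(D'\alpha)^{-d_\parallel/2-n'}$ with integers $n,n'$. Here $U(\alpha)=\sum_{\mathcal T}\prod_{e\notin\mathcal T}\alpha_e$ is a sum over spanning trees. The integral converges for large $\operatorname{Re}\epsilon$, and dimensional regularization is its analytic continuation.

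Below, $C$ denotes constants that depend only on the action and the chosen vertex function. An *operation* is an arithmetic step, an evaluation of an elementary or gamma function, or the drawing of a uniform random number.

**Main result.** *For every $L\ge1$ there is a random variable $W_L(\epsilon)$, computed in $O(L^3)$ operations, such that*

$$
\langle W_L(\epsilon)\rangle=\Gamma_L(\epsilon),\qquad|W_L(\epsilon)|\le\Big(\frac{C}{|\epsilon|}\Big)^L,\qquad0<|\epsilon|\le\frac1{2L}.\tag{5}
$$

The proof will also show that $\Gamma_L$ is holomorphic in this punctured disc, so $\Gamma_L=\sum_{k\ge-L}\Gamma_{L,k}\,\epsilon^k$. If $\epsilon$ is drawn uniformly on the circle $|\epsilon|=1/(2L)$, then $\epsilon^{-k}W_L$ has mean $\Gamma_{L,k}$ and modulus at most

$$C^L(2L)^{L+k}\le(e^2C)^L(L+k)!.$$

By Hoeffding's inequality [23], the average of $n$ independent variables of modulus at most $M$ misses their mean by more than $\delta$ with probability at most $4e^{-n\delta^2/4M^2}$. Hence, for $0<\delta,\eta<1$, *each $\Gamma_{L,k}$ is obtained with error $\delta\,(L+k)!$, with probability $1-\eta$, in $C^L\delta^{-2}\ln(2/\eta)$ operations.*

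The construction of $W_L$ has three steps.

1. Remove the step functions, so that every line has one unconstrained scale.
2. Draw a diagram by adding its lines in the order of increasing scale.
3. After adding each line, integrate over its scale with a formula that contains the continuation in $\epsilon$.

## III. Drawing the diagrams and obtaining their weights

We use the following terms.

- The *scale* of a line is the positive variable $\lambda$ introduced in Eq. (7) below.
- A *cluster* is a vertex, or a connected component formed when the lines are added in the order of increasing scale. Its *top line* is the last one added, and its *legs* are its uncontracted fields.
- The top line is a *closing* if it connects two legs of one cluster, and a *joining* if it connects two clusters.
- A *state* is a finite set of numbers that represents the integrand of a cluster.

### A. Removing the step functions

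Let $h$ be holomorphic, bounded and exponentially decaying on the wedge $|\arg\alpha|\le\pi/6$, $\alpha\ne0$. For real $\tau\neq0$, the residue theorem gives

$$
\Theta(\tau)h(\tau)=\oint\frac{d\alpha}{2\pi i}\,\frac{e^{1-\tau^2/\alpha^2}}{\alpha-\tau}\,h(\alpha),\tag{6}
$$

where the contour is the boundary of the wedge. The tip does not contribute because $\operatorname{Re}\alpha^{-2}\ge|\alpha|^{-2}/2$. The formula also holds at $\tau=0$ if $h$ vanishes as a positive power at the origin.

We parametrize the two rays as $\alpha=\lambda^2s$, with $s=b\,e^{i\sigma\pi/6}$ and $\sigma=\pm1$. Any $b>0$ gives the same integral. We combine $b=1,\dots,B$ with coefficients $n_b=(-1)^{b-1}\binom Bb$, which satisfy

$$\sum_bn_b=1,\qquad\sum_bn_b\,b^j=0\quad(1\le j\le B-1).$$

This yields

$$
G=\sum_s\int_0^\infty\frac{d\lambda}{\lambda}\,\lambda^{-d_\parallel}K_s\Big(\frac{\tau}{\lambda^2},\frac{\xi}{\lambda}\Big)\,e^{-\lambda^2s(Dk^2+r)},\tag{7}
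$$

$$
K_s(\tau,\xi)=\frac{i\sigma n_b}{\pi}\;\frac{e^{1-\tau^2/s^2}}{1-\tau/s}\;\frac{e^{-\xi^2/4D's}}{(4\pi D's)^{d_\parallel/2}}.\tag{8}
$$

The label $s$ takes $2B$ values.

To justify Eq. (7) inside a diagram, we apply Eq. (6) to each argument of $H$ at large $\operatorname{Re}\epsilon$. On the wedge, $U$ is the determinant of a complex symmetric matrix with positive definite real part, so $U(\operatorname{Re}\alpha)\le|U(\alpha)|\le U(|\alpha|)$. Thus $H$ is holomorphic there, and is bounded by $U(|\alpha|)$ times a polynomial times a decaying exponential. For a line with both ends on one vertex, $U\propto\alpha_e$, so Eq. (6) holds at $\tau=0$.

Now let $\mathcal T$ be the spanning tree with the smallest scales. Then $U(|\alpha|)$ is at most a constant times $\prod_{e\notin\mathcal T}\lambda_e^2$. Integrating the times along $\mathcal T$ gives $\prod_{e\in\mathcal T}\lambda_e^2$ times a polynomial, and the other time kernels are bounded. The new integral therefore converges absolutely.

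We need two properties of $K_s$. First, it is holomorphic, with uniform Gaussian decay, on $|\operatorname{Im}(\tau,\xi)|\le1/3$. Second, assign degree 2 to $\tau$ and $s$, and degree 1 to $\xi$. Then

$$
\sum_s\int d\tau\,d\xi\;K_s(\tau,\xi)\,p(\tau,\xi,s)=0\tag{9}
$$

for every polynomial $p$ of degree at most $B-1$. Indeed, a monomial of odd degree is odd in $\xi$, and one of even degree $n$ gives a multiple of $\sum_bn_b\,b^{1+n/2}=0$.

### B. Building the states

A state $X$ with $N$ legs consists of a field type $\Phi_j$ and a point $z_j=(t_j,x_j)\in\mathbb C^{1+d_\parallel}$ for each leg, a complex symmetric $N\times N$ matrix $A$, and a complex number $m$. It stands for

$$
\int dz\int_{p_1,\dots,p_N}\bar\delta\Big(\sum_jp_j\Big)\,e^{-\sum_{ij}A_{ij}\,p_i\cdot p_j-m}\prod_j\Phi_j(z+z_j,p_j).\tag{10}
$$

Here the $p_j$ are transverse momenta and $\bar\delta=(2\pi)^{d_\perp}\delta$. The units are such that the line being added has $\lambda=1$. We use a common real shift of the $z_j$ to keep $\operatorname{Re}z_1=0$. Each state carries a weight $W$.

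Fix $0<c\le1/9$ so small that $D_a\operatorname{Re}s\ge3c$ and $r_a\operatorname{Re}s\ge(N_0+3)c$ for all $a$ and $s$. Put

$$\tilde A=A+c\mathbb 1,\qquad I(v)=\operatorname{Re}\,\bar v^T\tilde Av,\qquad\beta=Ds-2c,$$

so that $\operatorname{Re}\beta\ge c$. Throughout, $v$ is a complex vector whose components sum to zero, and $f=e_i-e_j$ is a difference of two unit vectors.

We call a state *admissible with size* $R\ge1$ if, for all legs and all $f$ and $v$,

$$
\begin{aligned}
&|\operatorname{Im}z_j|\le c,\qquad|\operatorname{Re}(z_i-z_j)|\le R,\\
&\operatorname{Re}m\ge-cN,\qquad|m|\le R,\\
&|f^T\tilde Av|^2\le R\,I(v).
\end{aligned}\tag{11}
$$

If $\tilde A$ is read as the impedance of a network, the last condition bounds voltage differences by the dissipated power. It implies $I(v)\ge0$.

It also bounds $A$. Let $o=\max_f|f^T\tilde Av|$. Any zero-sum vector $v'$ satisfies $|v'^T\tilde Av|\le|v'|_1\,o$. Hence $o^2\le R\,|v|_1\,o$, so $o\le R|v|_1$. The norm of $A$ as a form on zero-sum vectors therefore obeys

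$$
\|A\|\le(N+1)R.\tag{12}
$$

We call a state *small* if $|z_j|<c$, $|m|<c$ and $\|A\|<c/2$. A small state is admissible with size 1, because $|f^T\tilde Av|^2\le\frac92c^2|v|^2$ and $I(v)\ge\frac c2|v|^2$.

The following four operations produce admissible states.

*Vertex.* Choose a monomial of $S_I$ uniformly. Set $W$ to minus its coefficient times the number of monomials, and start from $z=A=m=0$. For each longitudinal derivative on leg $j$, shift that component of $x_j$ by $y$. For each pair of transverse derivatives on legs $i$ and $j$, add $y\,p_i\cdot p_j$ to the quadratic form. Each $y$ is drawn independently on a fixed circle around zero, and $W$ is divided by it. Since $\langle h(y)/y\rangle=h'(0)$ for holomorphic $h$, the average reproduces the derivatives. The circle is chosen so that the state is small.

*Joining.* Let leg $i$ of $X_1$ be a $\phi_a$ and leg $j$ of $X_2$ a $\tilde\phi_a$. Draw $s$ uniformly, and draw $\zeta\in\mathbb R^{1+d_\parallel}$ with density $\varrho(\zeta)\propto e^{-|\zeta|}$. Translate $X_2$ by a real vector so that $\operatorname{Re}(z_i-z_j)=\zeta$. Then set

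$$
W'=\frac{2B\,K_s(z_i-z_j)}{\varrho(\zeta)}W_1W_2,\qquad m'=m_1+m_2+rs,\qquad v^TA'v=v_1^TA_1v_1+v_2^TA_2v_2+Ds\,k^2.\tag{13}
$$

Here $k$ is the sum of the components of $v$ on the first cluster. The vectors $v_1$ and $v_2$ are the two parts of $v$, completed by $-k$ on leg $i$ and by $k$ on leg $j$.

The form $\tilde A'$ decomposes in the same way, with $Ds$ replaced by $\beta$. A vector $f$ splits into vectors of the same kind or zero, with $|k|\le1$. Therefore

$$
|f^T\tilde A'v|\le\sqrt{R_1I_1(v_1)}+\sqrt{R_2I_2(v_2)}+|\beta||k|,\qquad I'(v)=I_1(v_1)+I_2(v_2)+\operatorname{Re}\beta\,|k|^2 .
$$

By the Cauchy–Schwarz inequality, the last condition in Eq. (11) holds with $R_1+R_2+|\beta|^2/\operatorname{Re}\beta$. All the conditions thus hold with $R'=R_1+R_2+|\zeta|+C_*$, where $C_*$ is the largest value of $|\beta|^2/\operatorname{Re}\beta+r|s|$.

*Closing.* Let legs $i$ and $j$ of one state be a $\phi_a$ and a $\tilde\phi_a$. Draw $s$ uniformly, and put $f_0=e_i-e_j$ and $Q=Ds+f_0^TAf_0$. The Gaussian integral over the new loop momentum gives

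$$
W'=2B\,K_s(z_i-z_j)\,(4\pi Q)^{-d_\perp/2}\,W,\qquad m'=m+rs,\qquad v^TA'v=v^TAv-\frac{(f_0^TAv)^2}{Q}.\tag{14}
$$

Since $Q=\beta+f_0^T\tilde Af_0$, we have $\operatorname{Re}Q\ge c$. This remains true as the labels $s$ are rotated to the real axis, so the principal branch is the one that occurs in $H$.

For $v$ on the remaining legs, let $k=-f_0^TAv/Q$ and $\hat v=v+kf_0$. Then $f_0^T\tilde A\hat v=-\beta k$, and $v'^T\tilde A'v=v'^T\tilde A\hat v$ for every $v'$ on the remaining legs. It follows that

$$f^T\tilde A'v=f^T\tilde A\hat v,\qquad I'(v)=I(\hat v)+\operatorname{Re}\beta\,|k|^2.$$

The new state is thus admissible with $R'=R+C_*$.

*Dilation.* We define $X_\lambda$ by

$$
(t_j,x_j,A,m)\to(\lambda^2t_j,\lambda x_j,\lambda^2A,\lambda^2m).\tag{15}
$$

For $0<\lambda\le1$ we have $\tilde A\to\lambda^2\tilde A+(1-\lambda^2)c\mathbb 1$. The Cauchy–Schwarz inequality gives the last condition in Eq. (11) with $\lambda^2R+2c$, so $X_\lambda$ is admissible with size $\lambda R+1$.

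Complex dilations are also allowed if they are strong enough. By Eqs. (11) and (12), $X_y$ is small for every complex $y$ with

$$|y|\le2\lambda_0,\qquad\lambda_0\equiv\frac{c}{4(N+2)R}.$$

### C. Generating the diagrams

Let $\mathcal V$ generate the connected amputated diagrams whose scales are all below $\lambda$, and let $\dot G_a$ be the part of Eq. (7) at scale $\lambda$. Wick's theorem gives Polchinski's equation

$$
\lambda\partial_\lambda\mathcal V=\sum_a\int\dot G_a\Big[\frac{\delta^2\mathcal V}{\delta\phi_a\,\delta\tilde\phi_a}+\frac{\delta\mathcal V}{\delta\phi_a}\frac{\delta\mathcal V}{\delta\tilde\phi_a}\Big].\tag{16}
$$

We use it only as a combinatorial identity, valid diagram by diagram at fixed scales. It says that summing over all closings and all ordered joinings produces every diagram with its correct symmetry factor.

Consider a cluster with $E$ lines, $\ell$ loops and $n_\partial$ derivatives. Multiplying all its scales by $\lambda$ dilates its state and multiplies its weight by $\lambda^\Delta$. Each joining contributes $\lambda^2$, each closing $\lambda^{-d}$ and each derivative $\lambda^{-1}$. Thus

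$$
\Delta=\Delta_0+\ell\epsilon,\qquad\Delta_0=2E-B\ell-n_\partial=\sum_{\rm legs}[\Phi_j]-B.\tag{17}
$$

The last equality follows by adding the dimensions of the $E-\ell+1$ vertices. In particular, $\Delta_0$ is an integer larger than $-B$, and $N$ is bounded by a constant whenever $\Delta_0\le0$.

The recursive routine $\mathtt{Draw}(E)$ returns a weighted state with $E$ lines. For $E=0$ it returns a vertex. For $E\ge1$ it does the following.

1. It chooses a closing or a joining, each with probability $1/2$.
2. For a closing, it calls $\mathtt{Draw}(E-1)$ and chooses an ordered pair of distinct legs uniformly.
3. For a joining, it chooses $E_1+E_2=E-1$ with probability proportional to $J^{-2}$, where $J=\min(E_1,E_2)+1$. It calls $\mathtt{Draw}(E_1)$ and $\mathtt{Draw}(E_2)$ independently, and chooses one leg of each uniformly.
4. It applies Eq. (13) or (14), and divides the weight by the probability of the choices made in steps 1–3.
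5. It performs the *scale step* of Sec. IV A.

The whole run returns zero if the chosen legs do not exist or have the wrong types, if a cluster has no legs left, or if more than $L-1$ closings have been made.

To obtain $W_L$, we choose $E$ uniformly in $\{1,\dots,E_{\max}\}$, call $\mathtt{Draw}(E-1)$, and make one last closing on a uniformly chosen pair of legs. We again divide by the probabilities, but omit the scale step. We return zero unless the diagram is 1PI and has $L$ loops and the required legs. Otherwise we return

$$
W_L=-W\,P(X)\int_0^\infty d\lambda\,\lambda^{\Delta+n_0-1}e^{-\lambda^2m}
=-\tfrac12\,W\,P(X)\,\Gamma_{\rm Euler}\Big(\frac{\Delta+n_0}2\Big)\,m^{-(\Delta+n_0)/2},\tag{18}
$$

where the last form defines $W_L$ for general $\epsilon$.

Here $P(X)$ is the chosen derivative of Eq. (10), evaluated on plane waves, with $e^{-m}$ omitted and summed over the assignments of the legs. The degree $n_0$ of the derivative counts frequencies and transverse scalar products twice. Thus $|P|\le CR^{n_0}$. The last closing ensures $\operatorname{Re}m\ge-c(N_0+2)+r\operatorname{Re}s\ge c$.

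A run has $O(L)$ steps, each acting on matrices of order $O(L)$. Its cost is therefore $O(L^3)$.

## IV. Dimensional regularization of the UV divergences

### A. Integrating over the scale of a cluster

Let $\lambda\in(0,1)$ be the ratio of the top scale of a cluster to that of the next larger cluster. We have to sample $\int_0^1d\lambda\,\lambda^{\Delta-1}F(\lambda)$, where $F(\lambda)$ is the rest of the diagram evaluated on $X_\lambda$.

If $\Delta_0\ge1$, we draw $\lambda$ with density $(\Delta_0-\frac34)\lambda^{\Delta_0-7/4}$. We replace $X$ by $X_\lambda$ and multiply $W$ by $\lambda^{\ell\epsilon+3/4}/(\Delta_0-\frac34)$.

If $\Delta_0\le0$, the integral diverges near $\epsilon=0$. We then use the expansion $F(y)=\sum_nF_ny^n$ for $|y|\le2\lambda_0$, justified in Sec. IV B, and replace the integral by

$$
\int_{\lambda_0}^1d\lambda\,\lambda^{\Delta-1}F(\lambda)+\sum_{n\ge0}\kappa_nF_n,\tag{19}
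$$

$$
\kappa_n=\begin{cases}-\displaystyle\int_{\lambda_0}^1d\lambda\,\lambda^{\Delta+n-1}&\text{for a joining with }n\le-\Delta_0,\\[2ex]\lambda_0^{\Delta+n}/(\Delta+n)&\text{otherwise.}\end{cases}\tag{20}
$$

The two terms of Eq. (19) are chosen with probability $1/2$ each.

- For the first, we draw $\lambda$ uniformly in $[\lambda_0,1]$, replace $X$ by $X_\lambda$, and multiply $W$ by $2(1-\lambda_0)\lambda^{\Delta-1}$.
- For the second, we draw $n$ with probability $2^{-n-1}$ and $y$ uniformly on $|y|=2\lambda_0$. We replace $X$ by the small state $X_y$, reset the size to 1, and multiply $W$ by $2^{n+2}\kappa_ny^{-n}$. This is unbiased because $F_n=\langle y^{-n}F(y)\rangle$.

As an illustration, consider the one-loop self-energy of Eq. (1). The tadpole has $E=2$. A quartic vertex is joined to a noise vertex, which gives $\Delta_0=2$, and the last closing produces the pole through Eq. (18). The $e_p^2$ diagram has $E=3$. If the two cubic vertices are joined first, the cluster has legs $\tilde\phi\phi\phi\phi$ and $\Delta=0$ for every $\epsilon$. The second line of Eq. (20) would then divide by zero, while the first gives $\kappa_0=\ln\lambda_0$. At higher orders the first line prevents joinings from producing spurious poles, which would spoil the bound in Eq. (5).

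### B. The mean of the weight

Consider the half-plane $\operatorname{Re}\epsilon>-3/(4L)$, without the points at which $\ell\epsilon$ is an integer for some $1\le\ell\le L$. This domain is connected and contains the punctured disc of Eq. (5).

None of the probabilities depends on $\epsilon$. For fixed $L$, and for $\epsilon$ in a compact subset of the domain, every factor in $W_L$ is bounded by a polynomial in the sizes. The sizes are bounded by a constant plus $\sum|\zeta|$, which has exponential tails. Hence all averages converge absolutely and locally uniformly, and $\langle W_L\rangle$ is holomorphic. It therefore suffices to prove $\langle W_L\rangle=\Gamma_L$ for large $\operatorname{Re}\epsilon$.

We split the integration over the scales according to the nested family of clusters. As variables we take the ratios $\lambda$ of Sec. IV A and the overall scale. At fixed values of these, the integrand is the mean weight given by the operations of Sec. III B, with real dilations and the factors $\lambda^\Delta$. This holds because those operations merely perform the Gaussian integrals one at a time.

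By the absolute convergence shown in Sec. III A, the ratios can be integrated in any order. We take them in the order in which $\mathtt{Draw}$ completes the clusters, and show that each integration may be replaced by the scale step.

When the turn of a cluster comes, the integrand is $\lambda^{\Delta-1}\langle W\,\Psi(X_\lambda)\rangle$. The function $\Psi$ contains the average over the other clusters already completed, and all later operations at fixed ratios and fixed overall scale. It is built from $K_s$, powers of $Q$, $P$ and $e^{-\lambda^2m}$, and a joining is an integral over a real translation. Since the operations preserve admissibility, $\Psi$ is polynomially bounded on admissible states and holomorphic on the open set of small states. Thus $F(y)=\Psi(X_y)$ is holomorphic in a neighborhood of $|y|\le2\lambda_0$.

If $\Delta_0\ge1$, or if the step is a closing, then $\operatorname{Re}\Delta>0$ for large $\operatorname{Re}\epsilon$, and the integral commutes with the average. In the first case the scale step is ordinary importance sampling. In the second, Eq. (19) follows by integrating the Taylor series on $[0,\lambda_0]$.

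There remains a joining with $\Delta_0\le0$. By Eqs. (13) and (15), $F_n$ is a polynomial of degree at most $n$ in $z_i-z_j$ and $s$. After shifting the $z_i-z_j$ contour to the real axis, Eq. (9) gives

$$\langle WF_n\rangle=0\qquad\text{for }n\le-\Delta_0\le B-1.$$

We may therefore subtract $\sum_{n\le-\Delta_0}F_n\lambda^n$ from $F$ under the average. The subtracted integral converges absolutely and commutes with the average. Splitting it at $\lambda_0$ gives Eqs. (19) and (20).

After all the ratios have been treated, the overall scale is integrated by Eq. (18). Summing over the families of clusters with Eq. (16) proves the first part of Eq. (5).

### C. The bound on the weight

Let $0<|\epsilon|\le1/(2L)$, so that $|\ell\epsilon|\le1/2$ for every cluster. We follow the quantity $M=|W|e^R$ through a run.

A vertex has $M\le C$. Equation (13) gives $M'\le CM_1M_2$, because the Gaussian decay of $K_s$ dominates $e^{2|\zeta|}$. Equation (14) gives $M'\le CM$, because $\operatorname{Re}Q\ge c$ and $\operatorname{Re}d_\perp>0$.

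For $\Delta_0\ge1$, the scale step multiplies $M$ by at most $4e/\Delta_0$. This is at most $C/N$, by Eq. (17) and the positivity of the field dimensions.

For $\Delta_0\le0$, the number $N$ is bounded and $1/\lambda_0\le CR$. The first term of Eq. (19) replaces $e^R$ by at most $2\lambda^{-B-1}e^{\lambda R+1}$. For $\lambda\ge1/2$ this is at most $Ce^R$. For $\lambda<1/2$ it is at most $CR^{B+1}e^{R/2}\le Ce^R$.

The second term replaces $e^R$ by $4e\,|\kappa_n|\lambda_0^{-n}$. For the first line of Eq. (20), this is at most $CR^{2B}\le Ce^R$. For the second line, it is at most $CR^B/|\Delta+n|$. Here $|\Delta+n|\ge1/2$, except for a closing with $n=-\Delta_0$, where $|\Delta+n|=\ell|\epsilon|\ge|\epsilon|$.

Thus the scale step multiplies $M$ by at most $C/N$, except for a closing with $\Delta_0\le0$, where the factor is at most $C/|\epsilon|$.

We now include the inverse probabilities.

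- For a closing that leaves $N$ legs, the inverse probability is $2(N+2)(N+1)\le12N^2$. Since $N\le CL\le C/|\epsilon|$, the total factor is at most $C/|\epsilon|$ for either sign of $\Delta_0$.
- For a joining, it is at most $8J^2N_1N_2$. Since $N=N_1+N_2-2\ge1$, we have $N_1N_2/N\le2\min(N_1,N_2)\le CJ$. The total factor is at most $CJ^3$.

The product of the $J$ over all joinings in $\mathtt{Draw}(E)$ is at most $2^E/(E+1)$. This follows by induction. The bound is nondecreasing in $E$, which covers a closing, and for a joining

$$
J\,\frac{2^{E_1}}{E_1+1}\,\frac{2^{E_2}}{E_2+1}=\frac{2^{E-1}}{\max(E_1,E_2)+1}\le\frac{2^E}{E+1}.
$$

A nonzero run has $O(L)$ steps, of which $L-1$ are closings inside $\mathtt{Draw}$. Hence $M\le C^L|\epsilon|^{-(L-1)}$ after the last closing. In Eq. (18), the gamma function is at most $C/|\epsilon|$, and the factors $P$ and $m^{-(\Delta+n_0)/2}$ together are at most $CR^C\le Ce^R$. This completes the proof of Eq. (5).

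The bound is optimal apart from the value of $C$. Setting $u_1=e_p=0$ in Eq. (1) gives model A, whose zero-frequency response vertices are those of static $\phi^4$ theory [2]. With unit parameters, the one-loop RG fixes the leading pole of its four-point function as $u_0(-3u_0/16\pi^2\epsilon)^L$ [3]. By Cauchy's inequality, $|\Gamma_L|$ is at least this large somewhere on every circle $|\epsilon|={\rm const}\le1/(2L)$.

### D. The RG functions

We take as known that Eq. (1) is multiplicatively renormalizable [5,6]. Let $Z_1,\dots,Z_8$ multiply the terms $\tilde\phi\partial_t\phi$, $\tilde\phi\nabla_\perp^2\phi$, $\tilde\phi\partial_\parallel^2\phi$, $\tilde\phi\phi$ and $\tilde\phi^2$, and the $u_0$, $u_1$ and $e_p$ terms, in this order. We set $D$, $\rho$, $r$, $T$ and the RG scale to 1, and write $g=(u_0,u_1,e_p^2)$.

Rescaling the time, the two kinds of space coordinates and the two fields removes $Z_1,\dots,Z_5$ from the action. The couplings become

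$$
g'=Y\Big(Z_6u_0,\;Z_7u_1,\;\frac{Z_8^2}{Z_3}e_p^2\Big),\qquad Y=Z_5\,Z_1^{-1}Z_2^{-(3-\epsilon)/2}Z_3^{-1/2}Z_4^{-\epsilon/2}.\tag{21}
$$

Let $\mathcal F_i(g)$ be the bare coefficient of the $i$th term in the effective action, divided by its tree value. The renormalized coefficient is then $Z_i\mathcal F_i(g')$. If $\mathcal K$ extracts the pole part, minimal subtraction reads

$$
Z_i=1-\mathcal K\big[Z_i\,(\mathcal F_i(g')-1)\big].\tag{22}
$$

The $L$-loop term of $\gamma_i$, the logarithmic derivative of $Z_i$ with respect to the RG scale, is $-L$ times the $L$-loop residue of $Z_i$. The beta functions and anomalous dimensions are fixed combinations of the $\gamma_i$.

At $\ell$ loops, $\mathcal F_i$ contains $O(\ell^2)$ monomials $g^\nu$ of total degree $\ell$, with exponents at least $-1$. A run records its vertices, so Eq. (5) holds for each monomial separately. Using the circle $|\epsilon|=1/(2L)$, the coefficient of $g^\nu\epsilon^k$ is at most $C^\ell(2L)^{\ell+k}$ for $\ell\le L$, and it vanishes for $k<-\ell$.

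We truncate $\mathcal F_i$ at $L$ loops and introduce the norm

$$
\Big\|\sum_{\nu,k}a_{\nu k}\,g^\nu\epsilon^k\Big\|=\sum_{\nu,k}|a_{\nu k}|\,(C_1L)^{-\deg\nu}\,(4L)^{-k}.
$$

It is submultiplicative, and $\mathcal K$ does not increase it. The $\ell$-loop part of $\mathcal F_i$ has norm at most $(C/C_1)^\ell$.

The substitution $g\to g'$ multiplies each $\ell$-loop monomial by powers of the $Z_i$ with exponents $O(\ell)$. On the ball $\|Z_i-1\|\le1/2$, this product has norm and Lipschitz constant at most $C^\ell$. For a large enough constant $C_1$, the right side of Eq. (22) therefore maps the ball into itself with Lipschitz constant at most $1/2$. Its fixed point agrees with the true $Z_i$ through $L$ loops, since Eq. (22) determines them order by order. Reading off the residue shows that *the $L$-loop coefficients of the RG functions are at most $C^LL!$.*

The same argument controls the errors. Suppose each coefficient of $\mathcal F_i$ is known within $\delta'(2L)^{\ell+k}$, with $\delta'\le1$. For large $C_1$, the map changes by at most $\delta'$ and its fixed point by at most $2\delta'$.

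Only coefficients with $k<L$ affect the poles through $L$ loops, because the pole order never exceeds the loop order. There are polynomially many of them, and Eq. (22) is solved by polynomially many series operations. Choosing $\delta'=\delta\,C^{-L}$ shows that *the $L$-loop RG functions are obtained with error $\delta\,L!$, with probability $1-\eta$, in $C^L\delta^{-2}\ln(2/\eta)$ operations.*

The growth bound extends to the critical exponents at any fixed point $g=\epsilon\hat g$ whose one-loop stability matrix is invertible. In the equation for $\hat g$, the terms with $2\le\ell\le L$ loops are at most $C(CL|\epsilon|)^{\ell-1}$. By the implicit function theorem, the truncated equation has a bounded holomorphic solution for $|\epsilon|\le1/(C_2L)$, with $C_2$ a constant. Cauchy's inequality then bounds the coefficient of $\epsilon^L$ in the dynamic exponent $z$, and in the other exponents built from $\gamma_1,\dots,\gamma_5$, by $C^LL!$. For model A, factorial growth of this form was predicted by an instanton analysis [24].

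In summary, the dimensionally regularized sum of the $L$-loop 1PI diagrams of an MSR theory is the mean of a single random variable that can be drawn in polynomial time. The bound on this variable gives the Laurent coefficients and the RG functions at exponential instead of factorial cost. The guarantee is for the absolute error on the scale $L!$, and it becomes a relative guarantee whenever a coefficient is at least $C^{-L}L!$. We have not optimized the constants or implemented the procedure, and we claim no advantage over Refs. [4,7–9] at the low orders treated there.

## References

[1] P. C. Martin, E. D. Siggia, and H. A. Rose, Phys. Rev. A **8**, 423 (1973).

[2] U. C. Täuber, *Critical Dynamics* (Cambridge University Press, 2014).

[3] J. Zinn-Justin, *Quantum Field Theory and Critical Phenomena* (Oxford University Press, 2002).

[4] R. G. Pereira, Generating and evaluating 1PI Feynman diagrams for an MSR field theory, arXiv:2208.09040.

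[5] S. B. Dutta and S.-C. Park, Phys. Rev. E **83**, 011117 (2011).

[6] R. G. Pereira, Phys. Rev. E **102**, 062150 (2020).

[7] L. Ts. Adzhemyan *et al.*, Model A of critical dynamics: 5-loop ε expansion study, arXiv:2201.12640.

[8] L. Ts. Adzhemyan *et al.*, Field-theoretic analysis of directed percolation: Three-loop approximation, arXiv:2306.17057.

[9] L. Ts. Adzhemyan, D. A. Davletbaeva, D. A. Evdokimov, and M. V. Kompaniets, Dynamic critical exponent of the Yang–Lee edge singularity at three loops, arXiv:2608.15887.

[10] P. Cvitanović, B. Lautrup, and R. B. Pearson, Phys. Rev. D **18**, 1939 (1978).

[11] P. V. Buividovich, A method for resummation of perturbative series based on the stochastic solution of Schwinger–Dyson equations, arXiv:1104.3459.

[12] R. Rossi, Phys. Rev. Lett. **119**, 045701 (2017).

[13] G. Salvatori, All loop scattering as a sampling problem, arXiv:2503.07707.

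[14] M. Borinsky, Tropicalized quantum field theory and global tropical sampling, arXiv:2508.14263.

[15] I. Moult and B. Wang, Instanton structure from 325-loop 3D φ³ perturbation theory, arXiv:2610.36025.

[16] P.-H. Balduf and E. Panzer, Renormalized tropical field theory, arXiv:2512.21091.

[17] M. Borinsky, A. Herderschee, and Q. Lu, On the numerical integration of one-loop cosmological collider signals, arXiv:2609.10673, Appendix B.

[18] K. Hepp, Commun. Math. Phys. **2**, 301 (1966).

[19] J. Polchinski, Nucl. Phys. B **231**, 269 (1984).

[20] G. Keller, Commun. Math. Phys. **161**, 311 (1994); C. Kopper, On the local Borel transform of perturbation theory, arXiv:0902.2483.

[21] A. Giuliani, V. Mastropietro, and S. Rychkov, JHEP **01** (2021) 026.

[22] C. de Calan and V. Rivasseau, Commun. Math. Phys. **82**, 69 (1981).

[23] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

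[24] J. Honkonen, M. V. Komarova, and M. Yu. Nalimov, Large-order asymptotes for dynamic models near equilibrium, arXiv:hep-th/0406168.
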